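\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PC}{\mathbb PCurr}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Outer space and currents on hyperbolic groups]{Equivariant
incompatibility of the boundary of Outer space with geodesic currents on
hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $k\ge3$ the boundary of Outer space $CV(F_k)$ cannot be
modelled by geodesic currents on any virtually torsion-free hyperbolic group
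$G$. Namely, if $\Gamma\le Out(F_k)$ has finite index and
$\rho:\Gamma\to Out(G)$ is an arbitrary homomorphism, then every continuous
$\rho$-equivariant map $\partial CV(F_k)\to\PC(G)$ is constant. The reason is
that nonabelian free groups have parabolic orbits in $\partial CV(F_k)$, but
never in $\PC(G)$.

For the standard action on $\PC(F_k)$ we also settle the problem without the
continuity assumption: equivariant maps exist for $k=3$ and do not exist for
$k\ge4$.
\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20E36, 20F67}
\keywords{geodesic currents, hyperbolic groups, Outer space}

\maketitle

\section{Introduction}

Let $F$ be a free group of finite rank $k\ge2$. Two compact spaces play for
$Out(F)$ the role that the Thurston boundary plays for a mapping class group.
One is the boundary $\partial CV(F)$ of Outer space, whose points are
projective classes of actions of $F$ on $\R$-trees. The other is the space
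$\PC(F)$ of projectivized geodesic currents.

For a closed hyperbolic surface, Bonahon~\cite{Bo88} embedded the Thurston
compactification of Teichm\"uller space equivariantly in the space of
projectivized currents. Kapovich and Lustig~\cite{KL07} showed that free
groups behave differently. Their main theorem says that for $k\ge5$ no
continuous map $\partial CV(F)\to\PC(F)$ is $Out(F)$-equivariant or
anti-equivariant. For $k\ge3$ they excluded equivariant embeddings by
comparing dimensions. We know of no stronger published result of this kind.
Later work relates the two spaces through the intersection form~\cite{KL09}
instead.

These results leave open the possibility that currents on $F$ are simply the
wrong target. Currents are defined on every hyperbolic group
$G$~\cite{Bo91}, and $Out(F)$ and its subgroups of finite index act on many
such groups. For instance, $Out(F)$ embeds in $Out(F_m)$ for infinitely many
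$m$~\cite{BV}, and no classification of such embeddings is known. We show
that no choice of action helps.

Given a decomposition $F=A*\langle t\rangle$ and $u\in A$, the
\emph{transvection} $D_u$ is the automorphism that fixes $A$ pointwise and
sends $t$ to $tu$. A \emph{free pair of transvections} is a pair $D_u,D_v$,
defined by the same decomposition, with $uv\ne vu$.

\begin{theor}\label{A}
Let $F$ have rank $k\ge3$ and let $\Gamma\le Out(F)$ have finite index. Let
$G$ be an infinite, virtually torsion-free hyperbolic group and let
$\rho:\Gamma\to Out(G)$ be any homomorphism. Then every continuous
$\rho$-equivariant map from a closed $\Gamma$-invariant subset of
$\overline{CV(F)}$ to $\PC(G)$ is constant.

The same is true for every subgroup $\Gamma$ that contains a fully
irreducible element and a free pair of transvections.
\end{theor}

For $k\ge3$ the group $Out(F)$ has no finite orbit in $\PC(F)$~\cite{KL07}.
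So the special case where $G=F$ and $\rho$ is the inclusion extends the
theorem of Kapovich and Lustig to all $k\ge3$ and all subgroups of finite
index. Anti-equivariant maps are dealt with in Remark~\ref{rem:anti}.

To see the role of the hypotheses, let $F$ be the fundamental group of an
orientable surface with one boundary component. The sphere of projective
measured laminations embeds in both $\partial CV(F)$ and $\PC(F)$,
equivariantly under the extended mapping class group. For $k=2$ this group is
$Out(F)$, so the bound $k\ge3$ is sharp. In higher rank it contains fully
irreducible elements and transvections, so a single transvection cannot
replace the free pair.

Without a fully irreducible element we still have:

\begin{cor}\label{cor:pair}
Let $\Gamma\le Out(F)$ contain a free pair of transvections, and let $G$ and
$\rho$ be as in Theorem~\ref{A}. A continuous $\rho$-equivariant map
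$\partial CV(F)\to\PC(G)$ exists if and only if $\rho(\Gamma)$ fixes a point
of $\PC(G)$.
\end{cor}

For $k\ge3$ this applies, for example, to the kernel of the action on any
nilpotent quotient $F/\gamma_c(F)$. Both statements come from the following
property of currents, whose proof takes up most of the paper.

\begin{theor}\label{B}
Let $G$ be an infinite, virtually torsion-free hyperbolic group, and let a
nonabelian free group $H$ act on $\PC(G)$ through a homomorphism to $Out(G)$.
Suppose that $[\nu],[\mu]\in\PC(G)$ satisfy
\[
\lim_{n\to\infty}h^n[\nu]=[\mu]\qquad\text{for every }h\in H-\{1\}.
\]
Then $[\nu]=[\mu]$.
\end{theor}

Free abelian groups do have such ``parabolic'' orbits. If $F$ has basis
$a_1,\dots,a_{k-1},b$, then the maps $a_i\mapsto a_ib^{n_i}$, $b\mapsto b$,
applied to the sum of the rational currents of the $a_i$, give an example.

For the standard action we can also say exactly when continuity is needed.

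\begin{theor}\label{C}
Let $\Gamma\le Out(F)$ have finite index.
\begin{enumerate}
\item If $k\ge4$, there is no $\Gamma$-equivariant map
$\partial CV(F)\to\PC(F)$, continuous or not.
\item If $k=3$, such maps exist, and none of them is continuous.
\end{enumerate}
\end{theor}

Here is an outline of the proofs. From~\cite{KL07} we take the idea of
determining an equivariant map at the limit points of Dehn twists. Their
computation with currents is not available, since we know nothing about
$\rho(D_u)$. We use instead that a free group of transvections has a parabolic
orbit in $\partial CV(F)$. By Theorem~\ref{B} an equivariant map collapses this
orbit, and a second application of that theorem makes the map constant on an
open set of trees.

In Theorem~\ref{B} the current $\nu$ grows subexponentially. We deduce that it
lives on finitely many subgroups of $G$ on which, after shrinking $H$, the
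action is triangular. If $[\nu]\ne[\mu]$, the support of $\mu$ then contains
the axis of an element $c$, and every $h\ne1$ has to twist around $c$. Using
hyperbolic quotients, we find an element $h\ne 1$ that does not.

\section{Basic definitions}

\begin{conv}
Until the proof of Theorem~\ref{B}, $G$ is a nontrivial torsion-free
hyperbolic group, acting freely and cocompactly on a connected graph $X$. We
write $\|g\|$ for the least displacement of a vertex by $g$. For elements of a
quasiconvex subgroup, these lengths in the subgroup and in $G$ are comparable.
A \emph{line} is a point of the space $\partial^2G$ of ordered pairs of
distinct points of $\partial G$. The \emph{axis} of $g\ne1$ is the line
$(g^-,g^+)$ formed by its fixed points. The letter $C$ denotes constants that
may change from one occurrence to the next.
\end{conv}

\begin{defn}[Currents]
A \emph{current} is a positive Radon measure on $\partial^2G$ that is
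invariant under $G$ and under the flip. Currents form a cone $Curr(G)$ with the
weak-$*$ topology, and $\PC(G)$ is its space of rays. The \emph{rational
current} of $g\ne1$ is
\[
\eta_g=\sum_{a\in G/\langle g\rangle}
\big(\delta_{a(g^-,g^+)}+\delta_{a(g^+,g^-)}\big).
\]
Thus $\eta_{g^q}=q\eta_g$ for $q\ge1$, and $\phi\eta_g=\eta_{\phi(g)}$ for
$\phi\in Out(G)$.

Fix a continuous compactly supported function $\chi\ge0$ on $\partial^2G$ such
that the translates of $\{\chi>0\}$ cover $\partial^2G$, and put
$\|\nu\|=\int\chi\,d\nu$.
\end{defn}

We use the following standard facts, see~\cite{Bo91}. For compact $K$ one has
$\nu(K)\le C_K\|\nu\|$. The currents of norm one form a compact set
homeomorphic to $\PC(G)$. The numbers $\|\eta_g\|$ and $\|g\|$ are comparable.
Positive linear combinations of rational currents are dense. Finally,
$\nu\mapsto\nu(U)$ is lower semicontinuous when $U$ is open. Hence an upper
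bound for $(\phi\nu)(U)$ by a continuous linear function of $\nu$ holds for all
currents once it holds for the $\eta_g$.

\begin{defn}[Systems]
A \emph{system} is a conjugation-invariant collection $\cP$ of nontrivial,
self-normalizing, quasiconvex subgroups of $G$, with finitely many conjugacy
classes, whose distinct members intersect trivially. We put
\[
|\cP|=\{1\}\cup\bigcup_{P\in\cP}P,\qquad
\partial^2\cP=\bigcup_{P\in\cP}\partial^2P.
\]
A current is \emph{carried} by $\cP$ if its support lies in $\partial^2\cP$.

If $G=A_1*\dots*A_p*B$ with all $A_i\ne1$, the conjugates of the $A_i$ form a
\emph{free factor system}. Its \emph{complexity} is
$\sum_i(2\operatorname{rank}A_i-1)$. By the theorems of Kurosh and Grushko,
complexity is strictly monotone with respect to inclusion of the sets $|\cF|$.
\end{defn}

\begin{lem}\label{lem:sys}
Let $\cP,\mathcal Q$ be systems.
\begin{enumerate}
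\item The nontrivial intersections $P\cap Q$ form a system
$\cP\wedge\mathcal Q$, which carries every current carried by both $\cP$ and
$\mathcal Q$.
\item If $P_1,\dots,P_r$ represent the conjugacy classes in $\cP$, restriction
is a homeomorphism from the closed cone of currents carried by $\cP$ to
$\prod_jCurr(P_j)$.
\item A nontrivial subgroup contained in $|\cP|$ lies in a member of $\cP$. In
particular, $|\cP|$ determines $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
The intersection of two quasiconvex subgroups is quasiconvex, and its limit
set is the intersection of their limit sets~\cite{GMRS}. So the sets
$\partial P$, $P\in\cP$, are pairwise disjoint. By quasiconvexity the closed
sets $\partial^2P$ form a locally finite family. This gives (2). It also gives
(1), because $G$ is cocompact on $\partial^2G$.

For (3), let $a\in P$ and $b\in P'$ be nontrivial elements of the subgroup. If
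they commute, then $\partial P$ meets $\partial P'$. Otherwise the axes of
$a^nb^n$ converge to $(b^-,a^+)$, which therefore lies in $\partial^2\cP$. In
both cases $P=P'$.
\end{proof}

The next lemma is our means of locating the support of a current.

\begin{lem}\label{lem:chain}
Let $\cS$ be a symmetric $G$-invariant set of pairs of vertices of $X$. Let
$z$ be a line outside the closure of $\cS$ in $(X\cup\partial G)^2$. Then there
are an open neighborhood $U$ of $z$ and a constant $C$ such that
$\eta_g(U)\le Cl$ whenever $g\ne1$ and there are vertices
$x_0,\dots,x_l=gx_0$ with all $(x_i,x_{i+1})\in\cS$.
\end{lem}

\begin{proof}
For a line $y$, let $\pi_y(x)$ be the set of vertices nearest to $x$ in the
union of the geodesics representing $y$. These sets have uniformly bounded
diameter. A \emph{chain along $y$} is a bi-infinite sequence of vertices, with
consecutive pairs in $\cS$, whose two ends converge to the endpoints of $y$.

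We claim that there are a neighborhood $U$ of $z$ and a ball $B$ such that
every chain along a line $y\in U$ has a term $x$ with
$\pi_y(x)\cap B\ne\emptyset$. Suppose not, and fix a vertex $o$. There are
lines $y_n\to z$ and chains along them whose projections avoid the ball of
radius $n$ about $o$. The geodesics representing $y_n$ pass within bounded
distance of $o$. Hence two consecutive terms $p_n,p_n'$ project far from $o$,
the first towards $y_n^-$ and the second towards $y_n^+$. The Gromov products
$(p_n|y_n^-)_o$ and $(p'_n|y_n^+)_o$ then tend to infinity. So
$(p_n,p_n')\to z$, a contradiction.

Extend the given vertices by $x_{i+l}=gx_i$ to a chain along the axis $y$ of
$g$. If $ay\in U$, then $a\pi_y(x_i)$ meets $B$ for some $i$. Changing $a$
within $a\langle g\rangle$, we may assume $0\le i<l$. For each $i$ there are
boundedly many such $a$. The same count applies to $g^{-1}$.
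\end{proof}

\section{Conventions regarding Outer space}

Points of $\overline{CV(F)}$ are projective classes $[S]$ of minimal very small
$F$-trees. We identify a tree with its translation length function, and use the
left action $\|g\|_{\phi S}=\|\phi^{-1}(g)\|_S$.

Two noncommuting hyperbolic elements of $F$ have axes in $S$ with bounded
intersection. Otherwise the group they generate would fix an end, and any two
elements of its commutator subgroup would fix a common ray. This is impossible,
since arc stabilizers are cyclic.

\begin{defn}[The trees $T_A$ and $T_w$]
Let $F=A*\langle t\rangle$ have rank $k\ge3$. Note that $u\mapsto D_u$ is a
homomorphism. Let $T_A$ be the Bass--Serre tree of the HNN extension of $A$
over the trivial group with stable letter $t$. For $1\ne w\in A$ let $Z_w$ be
the maximal cyclic subgroup containing $w$. Let $T_w$ be the Bass--Serre tree
of the HNN extension with vertex group $A*tZ_wt^{-1}$, edge group $Z_w$ and
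stable letter $t$. All edges have length one.
\end{defn}

\begin{lem}\label{lem:trees}
Let $u,w\in A$ with $w\ne1$.
\begin{enumerate}
\item If $uw\ne wu$, then $D_u^nT_w\to T_A$.
\item If $S$ is very small and $\|w\|_S>0$, then
$\frac1nD_w^nS\to\|w\|_S\,T_w$.
\end{enumerate}
In particular, $[T_w]$ and $[T_A]$ belong to $\partial CV(F)$.
\end{lem}

\begin{proof}
Let $g=t^{\epsilon_1}a_1\cdots t^{\epsilon_r}a_r$ be cyclically reduced, with
$a_i\in A$ and $\epsilon_i=\pm1$. Then $\|g\|_{T_A}=r$, and Britton's lemma
gives
\[
\|g\|_{T_w}=r-2\,\#\{i\in\Z/r:\ \epsilon_i=1,\ \epsilon_{i+1}=-1,\
a_i\in Z_w\}.
\]
It follows that $D_u^nT_w=T_{u^nwu^{-n}}$. The groups $u^nZ_wu^{-n}$ have
pairwise trivial intersections, and the elements $a_i$ tested in the formula
are nontrivial. Hence $\|g\|_{D_u^nT_w}=r$ for large $n$. This proves (1).

Part (2) is a case of the parabolic orbits theorem of Cohen and
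Lustig~\cite[Theorem 13.2]{CL}; we recall the reason. If $\|g\|_{T_w}=m$, then
$D_w^{-n}(g)$ is conjugate to $w_1^n\cdots w_m^ng$, where the $w_i$ are
conjugates of $w^{\pm1}$ fixing consecutive edges of the axis of $g$ in $T_w$.
Neighboring terms of $w_1,\dots,w_m,gw_1g^{-1}$ do not commute, so their axes
in $S$ have bounded intersection. Thus the translation length in $S$ is
$nm\|w\|_S+O(1)$.
\end{proof}

\section{Currents of subexponential growth}

For $\phi\in Out(G)$ let $Poly(\phi)$ be the set of $g\in G$ for which
$\|\phi^n(g)\|$, $n\ge0$, is bounded by a polynomial in $n$. This set does not
change if $\phi$ is replaced by a positive power. We need the following theorem
of Dahmani and Krishna~\cite[Theorems 1.1 and 1.2]{DK}.

\begin{thm}\label{thm:DK}
There is a system $\cP(\phi)$ with $|\cP(\phi)|=Poly(\phi)$. Suppose that
$\phi$ fixes each of its conjugacy classes $[P_1],\dots,[P_r]$. Then the
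mapping torus $M=G\rtimes\langle s\rangle$ of $\phi$ is hyperbolic relative to
the suspensions $M_i=P_i\rtimes\langle s_i\rangle$, where $s_i\in Gs$.
\end{thm}

For free groups, more precise forms of the two propositions in this section are
due to Guerch~\cite{Gu1,Gu2}. The first proof follows Gersten's
idea~\cite{Ge} of deducing flaring from a linear isoperimetric inequality.

\begin{prop}\label{prop:slow}
If $\|\phi^n\nu\|\le e^{o(|n|)}$ as $n\to\pm\infty$, then $\nu$ is carried by
$\cP(\phi)$.
\end{prop}

\begin{proof}
Pass to a power so that Theorem~\ref{thm:DK} applies, with $\phi$ represented
by $\Phi(g)=s^{-1}gs$. Let $|\cdot|$ be the word length on $G$ with respect to a
finite generating set together with $P_1\cup\dots\cup P_r$. We claim that
\begin{equation}\label{eq:area}
\sum_{j=0}^{n-1}|\Phi^j(g)|\le C\big(|g|+|\Phi^n(g)|+n\big).
\end{equation}

Take shortest words $w,w'$ for $g,\Phi^n(g)$. The word
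$W=ws^nw'^{-1}s^{-n}$ is trivial in $M$; let $L$ be its length. By relative
hyperbolicity~\cite[Chapter 2]{Os06}, $W$ bounds a van Kampen diagram with two
kinds of cells. There are at most $CL$ cells labelled by relators from a fixed
finite set, and each other cell is labelled by letters of a single $M_i$.
Moreover, every interior edge lies on a cell of the first kind. So the diagram
has at most $CL$ edges.

Label its vertices by elements of $M$, starting from $1$ at the base point. Let
$\deg:M\to\Z$ be the projection. The degrees of the endpoints of an edge differ
by at most a constant $\kappa$, because the letters of $w,w'$ have degree zero.
Call an edge \emph{$j$-crossing} if exactly one endpoint has degree at most
$j$.

Let $0\le j<n$. The boundary of each cell has an even number of $j$-crossing
edges, and $W$ has exactly two. Hence these two are joined by a sequence of
distinct $j$-crossing edges $e_1,\dots,e_m$ in which consecutive edges lie on a
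common cell. Let $x_i$ be the lower endpoint of $e_i$ and put
$y_i=x_is^{j-\deg x_i}$. We may order the edges so that $y_1=s^j$ and
$y_m=gs^j$. Then $y_1^{-1}y_m=\Phi^j(g)$.

Each $y_i^{-1}y_{i+1}\in G$ has the form $s^{-a}xs^b$, where
$0\le a,b\le\kappa$ and $x$ lies in a fixed finite set or in some $M_l$. In the
latter case
\[
s^{-a}xs^b=(s^{-a}s_l^a)(s_l^{-a}xs_l^b)(s_l^{-b}s^b),
\]
and the middle factor lies in $P_l$. Therefore $|\Phi^j(g)|\le Cm$. An edge is
$j$-crossing for at most $\kappa$ values of $j$, and \eqref{eq:area} follows.

Put $\ell(g)=\lim_q|g^q|/q$ and $b_n=\sum_{|j|\le n}\ell(\Phi^jg)$. Apply
\eqref{eq:area} to $\Phi^{-n}(g^q)$ with $2n$ in place of $n$, and let
$q\to\infty$. For a constant $C_0>1$ and all $n\ge1$ we get
\[
b_n\le C_0\big(\ell(\Phi^{-n}g)+\ell(\Phi^ng)\big)=C_0(b_n-b_{n-1}).
\]
Hence $b_n\ge\lambda^n\ell(g)$, where $\lambda=C_0/(C_0-1)>1$. Consequently
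\[
\ell(g)\le C\lambda^{-n}\big(\|\phi^{-n}\eta_g\|+\|\phi^n\eta_g\|\big).
\]

Now take for $X$ a Cayley graph, and let $\cS$ consist of the pairs $(x,x')$
with $|x^{-1}x'|\le1$. By quasiconvexity, all lines in the closure of $\cS$ lie
in $\partial^2\cP(\phi)$. Let $z$ be any other line. Lemma~\ref{lem:chain},
applied to the powers of $g$, gives a neighborhood $U$ of $z$ with
$\eta_g(U)\le C\ell(g)$ for all $g\ne1$. By density,
\[
\nu(U)\le C\lambda^{-n}\big(\|\phi^{-n}\nu\|+\|\phi^n\nu\|\big).
\]
The right side tends to zero, so $z$ is not in the support of $\nu$.
\end{proof}

For a subset $E\subseteq G$, the \emph{McCool group} $Mc(E)$ consists of the
outer automorphisms that fix the conjugacy class of each element of $E$.
Guirardel and Levitt~\cite{GL15} proved that strictly monotone chains of such
groups have bounded length.

\begin{lem}\label{lem:mc}
Suppose that $G$ has no nontrivial splitting over the trivial group relative to
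$\cP(\phi)$. Then every conjugacy class fixed by $Mc(Poly(\phi))$ lies in
$Poly(\phi)$.
\end{lem}

\begin{proof}
We may assume that $G$ is not cyclic. Let $J$ be the canonical JSJ tree
relative to $\cP(\phi)$; see \cite{GL17} and the summary in
\cite[Section 2]{GL15}. It is $\phi$-invariant, its edge groups are infinite
cyclic, and its vertex groups are quasiconvex. A noncyclic vertex group $V$ is
of one of two types.
\begin{itemize}
\item \emph{Rigid}: $V$ does not split over a trivial or cyclic group relative
to its incident edge groups and the members of $\cP(\phi)$ it contains.
\item \emph{Surface type}: $V$ is the fundamental group of a compact surface.
Its incident edge groups and its intersections with members of $\cP(\phi)$ lie
in boundary subgroups, and every boundary subgroup contains a nontrivial such
group.
\end{itemize}
Replace $\phi$ by a power acting trivially on $J/G$, and let $\phi_V$ denote its
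restriction to $V$. The edge groups and the cyclic vertex groups lie in
$Poly(\phi)$.

So do the rigid groups. Otherwise, along a subsequence, the minimal
displacement of a generating set of $V$ twisted by $\phi_V^n$ grows faster than
every polynomial. The Bestvina--Paulin limit~\cite{Pa} is then a nontrivial
action of $V$ on an $\R$-tree with trivial or cyclic arc stabilizers. All
elements of $Poly(\phi_V)$ are elliptic in it, and hence so are the finitely
generated groups in $\cP(\phi_V)$. By the relative Rips theorem~\cite{BF}, $V$
splits over a trivial or cyclic group relative to $\cP(\phi_V)$. This
contradicts rigidity, by Lemma~\ref{lem:sys}(3).

If $V$ is of surface type, the nontrivial elements of $V\cap Poly(\phi)$ are
exactly those of its boundary subgroups. After passing to a further power,
$\phi_V$ thus acts by a conjugation on each boundary subgroup. Extend these
$\phi_V$ by the identity on the other vertex groups to an element
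$\psi\in Mc(Poly(\phi))$, and put $\theta=\phi\psi^{-1}$.

Every vertex group of $J$ lies in $Poly(\theta)$, hence in a member of
$\cP(\theta)$. Adjacent vertex groups intersect nontrivially, so this member is
the same for all vertices. It is therefore normal, and equal to $G$. Finally,
$\phi$ normalizes $Mc(Poly(\phi))$, so that
$\theta^n\in\phi^nMc(Poly(\phi))$. A class $[g]$ as in the statement thus
satisfies $\phi^n[g]=\theta^n[g]$, and it grows polynomially.
\end{proof}

\begin{prop}\label{prop:finite}
For every $H\le Out(G)$ there are $h_1,\dots,h_m\in H$ such that the system
$\cP=\cP(h_1)\wedge\dots\wedge\cP(h_m)$ satisfies
$|\cP|=\bigcap_{h\in H}Poly(h)$. In particular, $\cP$ is $H$-invariant.
\end{prop}

\begin{proof}
Let $\mathfrak P$ be the set of all finite meets of systems $\cP(h)$, $h\in H$.
Consider the free factor systems $\cF$ such that $|\cF|\supseteq|\cP|$ for some
$\cP\in\mathfrak P$. They form an $H$-invariant family, which is closed under
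$\wedge$ by Kurosh's theorem. So there is a unique smallest one, $\cF$, and it
is $H$-invariant. Let $A_1,\dots,A_p$ represent its conjugacy classes.

Among the $\cP\in\mathfrak P$ with $|\cP|\subseteq|\cF|$, use the chain
condition to choose one for which the subgroup
$\prod_iMc(A_i\cap|\cP|)$ of $\prod_iOut(A_i)$ is maximal. Let $h\in H$ and
$\cP'=\cP\wedge\cP(h)$. A positive power of $h$ induces some
$\phi\in Out(A_i)$, and
\[
Poly(\phi)=A_i\cap Poly(h)\supseteq A_i\cap|\cP'|.
\]
By minimality of $\cF$, the group $A_i$ has no nontrivial splitting over the
trivial group relative to $\cP(\phi)$. By the choice of $\cP$,
\[
Mc(Poly(\phi))\le Mc(A_i\cap|\cP'|)=Mc(A_i\cap|\cP|).
\]
Lemma~\ref{lem:mc} now gives $A_i\cap|\cP|\subseteq Poly(h)$ for every $i$.
Hence $|\cP|\subseteq Poly(h)$. Invariance follows from
Lemma~\ref{lem:sys}(3).
\end{proof}

\section{Triangular maps and their action on $\PC(G)$}

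\begin{defn}[Triangular maps]
A \emph{filtered complex} for $G$ is a finite connected $2$-complex $K$ with
$\pi_1K=G$, together with subcomplexes $K_0\subset\dots\subset K_q=K$. We
require that $K_0$ contain all vertices and $2$-cells, and that $K_i$ be
obtained from $K_{i-1}$ by adding one oriented edge $E_i$. A map $f:K\to K$ is
\emph{triangular} if it is the identity on $K_0$ and
\[
f(E_i)=E_i\,u_i(f),
\]
where $u_i(f)$ is a closed path in $K_{i-1}$. Paths always join vertices and
are taken up to homotopy relative to their endpoints. With this convention
triangular maps form a group. We write $N(f)$ for the normal closure of
$u_1(f),\dots,u_q(f)$ in $G$.
\end{defn}

We begin with a weak version, for hyperbolic groups, of the Kolchin theorem of
Bestvina, Feighn and Handel~\cite{BFH}.

\begin{lem}\label{lem:kolchin}
Let $H$ be a nonabelian free group with a homomorphism to $Out(G)$ such that
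$Poly(h)=G$ for all $h\in H$. Then, on some nonabelian subgroup of $H$, this
homomorphism lifts to the group of triangular maps of a filtered complex.
\end{lem}

\begin{proof}
Let $\cF_0$ be the system of one-ended Grushko factors of $G$. We may assume
that $H$ fixes the conjugacy class of each $A\in\cF_0$. A subgroup of finite
index of $Out(A)$ maps with abelian kernel to the product of the mapping class
groups of the surfaces in the JSJ decomposition of $A$~\cite{Le}. A subgroup of
a mapping class group with no exponentially growing element is virtually
abelian~\cite{Iv}. So the image of $H$ in each $Out(A)$ is virtually solvable.
Passing to a subgroup of rank two, we may assume that these images are trivial.

Consider chains $\cF_0,\cF_1,\dots,\cF_m=\{G\}$ of strictly increasing free
factor systems whose conjugacy classes are all fixed by some subgroup of finite
index of $H$. Take a longest chain, and replace $H$ by that subgroup. By
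maximality, $\cF_i$ has a single conjugacy class $[B]$ not in $\cF_{i-1}$.
Moreover, no subgroup of finite index of $H$ fixes the class of a proper free
factor of $B$ relative to $\cF_{i-1}$.

By a theorem of Guirardel and Horbez~\cite[Theorem 1]{GH}, either some element
of $H$ is fully irreducible on $B$ relative to $\cF_{i-1}$, or the
decomposition of $B$ relative to $\cF_{i-1}$ is one of
\[
\Z,\qquad A*\Z,\qquad A*A'\qquad(A,A'\in\cF_{i-1}).
\]
Outside these three cases, a fully irreducible element has an expanding train
track representative~\cite{FM}, and hence an exponentially growing conjugacy
class. So $B$ is on the list.

Start with the disjoint union of presentation complexes for the classes in
$\cF_0$, on which $H$ acts by the identity. We pass from $\cF_{i-1}$ to $\cF_i$
by attaching one edge $E$, at a new vertex if $B=\Z$. An automorphism of
$A*\langle t\rangle$ preserving $A$ sends $t$ into $At^{\pm1}A$. An outer
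automorphism of $A*A'$ fixing $[A]$ and $[A']$ has a representative preserving
both factors. Hence, after passing to index at most two, every element of $H$
extends over $E$ by $E\mapsto vEu$, with $u,v$ closed paths in the previous
complex. Subdivide $E$ and orient both halves away from the midpoint. With all
vertices placed in $K_0$, the maps are now triangular. Choosing them on a basis
of $H$ gives the lift.
\end{proof}

\begin{conv}
In the next three lemmas $f$ is a triangular map of $K$, and $X$ is the
$1$-skeleton of the universal cover. Vertices $x,y$ of $X$ determine a path
$[x,y]$ in $K$, of length $|[x,y]|=d(x,y)$. The lifts of the powers of $f$ give
an action of the mapping torus $M=G\rtimes\Z$ on the vertices of $X$ by
quasi-isometries. If $a\in M$ has degree $n$, then $[ax,ay]=f^n[x,y]$ and
$a_*\nu=f^n\nu$. The stabilizer of $x$ is generated by an element $s_x$ of
degree one.

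A \emph{component of level $i$} is a component $\Delta$ of the preimage of $K_i$
in $X$. Every lift of an edge $E_i$ separates $X$. For $i\ge1$, the lifts of
$E_i$ in $\Delta$ are the edges of a tree $T_\Delta$, whose vertices are the
components of level $i-1$ in $\Delta$. The stabilizer $M_\Delta$ acts on
$T_\Delta$ without inversions. The edge starting at $x$ has stabilizer
$\langle s_x\rangle$.
\end{conv}

\begin{lem}\label{lem:periodic}
A path that is periodic under $f$ is fixed by $f$.
\end{lem}

\begin{proof}
The path $[x,y]$ is fixed by $f^p$ exactly when $s_x^p=s_y^p$. So it suffices to
show that roots are unique in each $M_\Delta$. We use induction on the level. At
level zero, $M_\Delta$ is the direct product of $\Z$ and a subgroup of $G$, and
roots are unique in $G$.

At positive level let $a^p=b^p$ with $p\ge1$, so that $\deg a=\deg b$. If $a,b$
are hyperbolic in $T_\Delta$, they act in the same way on a common axis. Then
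$ab^{-1}$ has degree zero and fixes an edge, so $a=b$.

Suppose they are elliptic. If $a$ fixes a vertex of $T_\Delta$ and $a^p$ fixes
an incident edge, which starts at $x$ say, then $a^p=(s_x^{\deg a})^p$. By
induction $a=s_x^{\deg a}$, so $a$ fixes that edge. Thus $a$ and $a^p$ have the
same fixed tree, and likewise for $b$. Hence $a,b$ fix a common vertex, and
$a=b$ by induction.
\end{proof}

\begin{lem}\label{lem:bounded}
If $\|f^n\nu\|$ is bounded for $n\ge0$, then $f\nu=\nu$.
\end{lem}

\begin{proof}
The \emph{level} of a line is the least level of a component containing its
geodesics. It is $M$-invariant, so we may assume that $\nu$ is concentrated on
lines of one level $i$. If $i=0$ we are done, since $s_x$ fixes every line of
the component of level zero containing $x$.

Let $i\ge1$. The \emph{cut points} of a line of level $i$ are the initial
vertices of the lifts of $E_i$ that it crosses, in either direction. All its
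geodesics pass through the cut points in the same order. Fix a lift of $E_i$,
with initial vertex $x$, and let $\Lambda$ be the set of lines of level $i$
crossing it. For $z\in\Lambda$ let $\sigma(z)$ be the path from $x$ to the next
cut point. If there is none, put $|\sigma(z)|=\infty$. We claim that, for every
current,
\begin{equation}\label{eq:kac}
\int_\Lambda|\sigma(z)|\,d\nu(z)\le C\|\nu\|.
\end{equation}
For a vertex $y$, let $\Lambda_y$ consist of the $z\in\Lambda$ that have a
geodesic through $y$ on which $x$ is the last cut point at or before $y$. The
integral is at most $\sum_y\nu(\Lambda_y)$. For fixed $y$, the sets
$g^{-1}\Lambda_{gy}$, $g\in G$, are disjoint subsets of the compact set of lines
through $y$. Summing over orbit representatives $y$ gives \eqref{eq:kac}.

The element $s_x$ acts on the tree $T_\Delta$ containing our edge and fixes that
edge. So it preserves $\Lambda$, and $\sigma(s_xz)=f\sigma(z)$. Applying
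\eqref{eq:kac} to $f^n\nu$, we see that $\int_\Lambda|f^n\sigma(z)|\,d\nu$ is
bounded. There are countably many paths, and finitely many of each length.
Hence for almost every $z\in\Lambda$ the path $\sigma(z)$ exists and is
periodic. By Lemma~\ref{lem:periodic} it is fixed.

By invariance under $G$ and the flip, almost every line therefore has a
bi-infinite sequence of cut points, joined by fixed paths. So $s_x$ fixes all
cut points of almost every $z\in\Lambda$, and thus fixes $z$. It follows that
$f\nu=\nu$ on $\Lambda$. The translates of $\Lambda$ cover all lines of level
$i$.
\end{proof}

\begin{lem}\label{lem:support}
Suppose that $f^{n_j}\nu/\lambda_j\to\mu$, where $n_j\ge0$ and
$\lambda_j\to\infty$. Then every nonempty closed subset $Y$ of the support of
$\mu$ that is invariant under $G$ and the flip contains the axis of a
nontrivial element of $N(f)$.
\end{lem}

\begin{proof}
Suppose that $Y$ contains no such axis, and write $N=N(f)$. Call a set of paths
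\emph{$Y$-free} if no line of $Y$ is a limit of pairs of endpoints of lifts of
these paths. By cocompactness, this means that for each $R$ there is a bound on
the length along which a geodesic joining such a pair stays $R$-close to a
geodesic with ends in $Y$. Since triangles are thin, concatenations of a bounded
number of paths from finitely many $Y$-free sets again form a $Y$-free set. Also,
for $c\in N$ and a vertex $x$, the set $\{[x,c^nx]\}_{n\ge0}$ is $Y$-free, since
its only limit lines are translates of the axis of $c$.

Call $a\in M$ \emph{admissible} if $\deg a=1$ and $ax\in Nx$ for every vertex
$x$. Each $s_y$ is admissible, because all the $u_i(f)$ lift to closed paths in
$X/N$. We prove the following by induction on $i$.
\begin{itemize}
\item[$(\mathrm a_i)$] For every path $\sigma$ in $K_i$, the set
$\{f^n\sigma\}_{n\ge0}$ is $Y$-free.
\item[$(\mathrm b_i)$] If $\Delta$ has level $i$, $a\in M_\Delta$ is admissible
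and $x\in\Delta$, then $\{[x,a^nx]\}_{n\ge0}$ is $Y$-free.
\end{itemize}
Statement $(\mathrm a_0)$ is clear. In $(\mathrm b_0)$, the element $a$ agrees
on $\Delta$ with an element of $N$, so this holds too.

Let $i\ge1$, and let a lift of $E_i$ go from $x$ to $y$. Then $s_x$ preserves the
component of level $i-1$ containing $y$, and $f^n(E_i)=E_i\,[y,s_x^ny]$. Thus
$(\mathrm a_{i-1})$ and $(\mathrm b_{i-1})$ imply $(\mathrm a_i)$.

By $(\mathrm a_i)$, the conclusion of $(\mathrm b_i)$ does not depend on the
choice of $x\in\Delta$. If $a$ fixes a vertex of $T_\Delta$, it therefore follows
from $(\mathrm b_{i-1})$. Otherwise take for $x$ the initial vertex of an edge on
the axis of $a$ in $T_\Delta$, and put $\sigma=[x,ax]$. Every geodesic from $x$
to $a^nx$ passes in order through the vertices $a^jx$. So it is a concatenation
of geodesics representing $\sigma,f\sigma,\dots,f^{n-1}\sigma$.

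If $f\sigma=\sigma$, then $a^nx=c^nx$, where $c\in N$ is defined by $ax=cx$, and
we are done. If not, then $|f^j\sigma|\to\infty$ by Lemma~\ref{lem:periodic}. A
long subsegment of the concatenation then contains a long subsegment of one of
its pieces, and $(\mathrm b_i)$ follows from $(\mathrm a_i)$. This completes the
induction.

Thus the paths $f^n(e)$, with $e$ an oriented edge of $K$ and $n\ge0$, form a
$Y$-free set. The class $f^n[g]$ is represented by a concatenation of $\|g\|$
such paths. By Lemma~\ref{lem:chain}, a point $z\in Y$ has an open neighborhood
$U$ with $(f^n\eta_g)(U)\le C\|\eta_g\|$ for all $g$ and $n$. By density
$(f^n\nu)(U)\le C\|\nu\|$. Hence $\mu(U)=0$, although $z$ lies in the support of
$\mu$.
\end{proof}

\begin{lem}\label{lem:quot}
Let $H$ be a nonabelian free group with a homomorphism to the group of
triangular maps of $K$, and let $1\ne c\in G$. Then there is $1\ne h\in H$ with
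$N(h)\cap\langle c\rangle=1$.
\end{lem}

\begin{proof}
We construct normal subgroups $1=N_0\le\dots\le N_q$ of $G$ and nonabelian
subgroups $H=H_0\ge\dots\ge H_q$ with the following properties: $G/N_i$ is
hyperbolic, $c$ has infinite order in $G/N_i$, and $u_j(h)\in N_i$ for $j\le i$
and $h\in H_i$. Any nontrivial $h\in H_q$ will then do.

Elements of $H_{i-1}$ fix every closed path in $K_{i-1}$ modulo $N_{i-1}$. Since
\[
u_i(hh')=u_i(h)\,h(u_i(h')),
\]
the map $u_i$ induces a homomorphism $H_{i-1}\to Q=G/N_{i-1}$. If it is not
injective, put $N_i=N_{i-1}$.

If it is injective, its image is nonelementary. So the image contains an element
$b$ of infinite order with no nontrivial power conjugate into
$\langle c\rangle$~\cite{Ol}. The group $Q$ is hyperbolic relative to the maximal
elementary subgroups containing $b$ and $c$. Apply the Dehn filling
theorem~\cite[Theorem 1.1]{Os07}, filling only the first of them. For a suitable
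large $n$, the quotient $Q/\langle\!\langle b^n\rangle\!\rangle$ is hyperbolic
and $\langle c\rangle$ embeds in it. Let $N_i$ be the kernel of the map from $G$
to this quotient.

In both cases let $H_i$ be the kernel of $H_{i-1}\to G/N_i$. It is a nontrivial
normal subgroup of a nonabelian free group, so it is nonabelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $H$ is free, its action lifts to $Aut(G)$. It then restricts to a
characteristic torsion-free subgroup $G'$ of finite index, and $Curr(G)$ is an
invariant subspace of $Curr(G')$. So we may assume that $G$ is torsion-free.

Suppose that $[\nu]\ne[\mu]$, and normalize so that $\|\mu\|=1$. Then no
nontrivial element of $H$ fixes $[\nu]$, while all elements fix $[\mu]$. We are
free to replace $H$ by any nonabelian subgroup. Passing to $[H,H]$, we may
assume that $H$ fixes $\mu$ itself. For $h\ne1$ we then have
\[
\frac{\|h^{n+1}\nu\|}{\|h^n\nu\|}\longrightarrow\|h\mu\|=1,
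\]
and the same holds for $h^{-1}$. By Proposition~\ref{prop:slow}, $\nu$ is carried
by every $\cP(h)$. So it is carried by the $H$-invariant system $\cP$ of
Proposition~\ref{prop:finite}, and hence so is $\mu$.

Passing to finite index, we may assume that $H$ fixes the conjugacy classes
$[P_1],\dots,[P_r]$ in $\cP$. This gives homomorphisms $H\to Out(P_j)$ under which
all conjugacy classes grow polynomially. After $r$ applications of
Lemma~\ref{lem:kolchin}, $H$ acts on each $P_j$ by triangular maps. Write
$\nu=(\nu_j)$ and $\mu=(\mu_j)$ as in Lemma~\ref{lem:sys}(2), with $\mu_1\ne0$.

Let $h\ne1$. The sequence $\|h^n\nu\|$ is unbounded, since otherwise
Lemma~\ref{lem:bounded} would give $h\nu_j=\nu_j$ for all $j$. Moreover
$h^n\nu_1/\|h^n\nu\|\to\mu_1$. Thus Lemma~\ref{lem:support} applies, in the group
$P_1$, to $\mu_1$ and to every $h\ne1$.

A first application shows that the support of $\mu_1$ contains the axis of some
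$1\ne c\in P_1$. Let $Y$ be the closed set of $P_1$-translates of the axes of
$c^{\pm1}$. Apply Lemma~\ref{lem:support} again, to $Y$ and to the element $h$
that Lemma~\ref{lem:quot} provides for $c$. Since $N(h)$ is normal, we find a
nontrivial element of $N(h)$ with the same axis as $c$. It shares a nontrivial
power with $c$, contrary to $N(h)\cap\langle c\rangle=1$.
\end{proof}

\section{Rigid points}

\begin{conv}\label{conv:tau}
Let $F=A*\langle t\rangle$, and let $B\le A$ be free of rank two. Let
$\Gamma\le Out(F)$ contain $D_u$ for all $u\in B$, and let $G,\rho$ be as in
Theorem~\ref{A}. Let $\Omega\subseteq\overline{CV(F)}$ be closed and
$\Gamma$-invariant, and let $\tau:\Omega\to\PC(G)$ be continuous and
$\rho$-equivariant. We denote by $O_B\subseteq\overline{CV(F)}$ the open set of
trees in which some element of $B$ is hyperbolic.
\end{conv}

\begin{prop}\label{prop:rigid}
If $[S]\in\Omega\cap O_B$, then $[T_A]\in\Omega$ and $\tau([S])=\tau([T_A])$.
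\end{prop}

\begin{proof}
Let $w\in B$ be any element that is hyperbolic in $S$. By
Lemma~\ref{lem:trees}(2) we have $[T_w]\in\Omega$. Choose $v\in B$ not commuting
with $w$. The group $B'=\langle v,wvw^{-1}\rangle$ is free of rank two, and none
of its nontrivial elements commutes with $w$. By Lemma~\ref{lem:trees}(1),
$[T_A]\in\Omega$ and
\[
\rho(D_u)^n\tau([T_w])\to\tau([T_A])\qquad\text{for all }u\in B'-\{1\}.
\]
Theorem~\ref{B} gives $\tau([T_w])=\tau([T_A])$.

The axes of $w$ and $vwv^{-1}$ in $S$ have bounded intersection. So high powers
of these elements generate a free group $B''$ of rank two whose nontrivial
elements are all hyperbolic in $S$. By Lemma~\ref{lem:trees}(2), and the first
paragraph applied to $u$ in place of $w$,
\[
\rho(D_u)^n\tau([S])\to\tau([T_u])=\tau([T_A])
\qquad\text{for all }u\in B''-\{1\}.
\]
Theorem~\ref{B} now gives $\tau([S])=\tau([T_A])$.
\end{proof}

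\section{Non-existence of equivariant maps}

\begin{proof}[Proof of Theorem~\ref{A}]
For $k\ge3$, a subgroup of finite index contains a fully irreducible element and
a free pair of transvections, as one sees by taking powers. So it is enough to
prove the second assertion. We use Convention~\ref{conv:tau}, and let
$\phi\in\Gamma$ be fully irreducible.

By Levitt and Lustig~\cite{LL}, $\phi$ has two fixed points $[T_\pm]$ in
$\overline{CV(F)}$, and the forward orbit of every other point converges to
$[T_+]$. Point stabilizers in $T_\pm$ are trivial or cyclic: these trees are
either free or dual to the laminations of a pseudo-Anosov map of a surface with
one boundary component~\cite{BH,LL}. Thus $B$ fixes no point of $T_\pm$, and
$[T_\pm]\in O_B$.

Given $[S],[S']\in\Omega$, both $\phi^n[S]$ and $\phi^n[S']$ therefore lie in
$O_B$ for large $n$. By Proposition~\ref{prop:rigid},
\[
\rho(\phi)^n\tau([S])=\tau([T_A])=\rho(\phi)^n\tau([S']).
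\]
Hence $\tau([S])=\tau([S'])$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pair}]
A fixed point gives a constant equivariant map. Conversely, the existence of a
free pair forces $k\ge3$. The free actions in $\partial CV(F)$ then form a
nonempty $\Gamma$-invariant subset of $O_B$. By Proposition~\ref{prop:rigid} a
continuous equivariant map is constant on this subset, and its value there is
fixed by $\rho(\Gamma)$.
\end{proof}

For Theorem~\ref{C} we use two results of Kapovich and Lustig. First, in rank at
least three, every nonempty closed $Out(F)$-invariant subset of $\PC(F)$ contains
the currents of all primitive elements~\cite{KL07}. In particular there are no
finite orbits. Second, the pairing $I(S,\eta_g)=\|g\|_S$ extends to a continuous
$Out(F)$-invariant pairing between very small trees and currents, homogeneous in
the first variable and linear in the second~\cite{KL09}.

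\begin{proof}[Proof of Theorem~\ref{C}]
(1) Suppose that an equivariant map sends $[T_A]$ to $[\nu]$. Then the stabilizer
of $[T_A]$ in $\Gamma$ fixes $[\nu]$. Let $1\ne w\in A$. Replacing $w$ by a
nonzero power does not change $T_w$. So we may assume that $D_w\in\Gamma$ and
$D_w\nu=\lambda\nu$ with $\lambda\ge1$. For a Cayley tree $S$,
Lemma~\ref{lem:trees}(2) gives
\[
\|w\|_S\,I(T_w,\nu)=\lim_{n\to\infty}\frac1nI(D_w^nS,\nu)
=\lim_{n\to\infty}\frac{\lambda^{-n}}nI(S,\nu)=0.
\]
Since $T_A$ is a limit of trees of the form $T_w$, we get $I(T_A,\nu)=0$.

Complete a basis of $A$ by $t$ to a basis of $F$. Then $I(T_A,\nu)$ is the measure
of the set of lines crossing a given oriented $t$-edge of the Cayley tree; this is
clear for rational currents and follows in general by continuity. So $\nu$ is
carried by the conjugates of $A$, and defines a point of $\PC(A)$. Every
automorphism of $A$, extended by $t\mapsto t$, fixes $T_A$. Hence this point has
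a finite $Out(A)$-orbit. This is impossible, as $A$ has rank at least three.

(2) A continuous equivariant map would be constant by Theorem~\ref{A}, and its
value would have a finite $Out(F)$-orbit. So there is none. To construct an
$Out(F)$-equivariant map one orbit at a time, it suffices to show that the
stabilizer of each $[T]\in\partial CV(F)$ fixes a point of $\PC(F)$.

If $T$ has nontrivial arc stabilizers, these are cyclic and fall into finitely
many conjugacy classes~\cite{GaL}. The sum of the rational currents of their
generators is fixed.

Suppose next that arc stabilizers are trivial but the action is not free. Then
the nontrivial point stabilizers fall into finitely many conjugacy classes and
have rank at most $k-1=2$~\cite{GaL}. To a stabilizer of rank one assign a
generator, and to a stabilizer of rank two assign the commutator of a basis. By
Nielsen's theorem, this commutator is independent of the basis up to conjugacy
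and inversion. Again the sum of the corresponding rational currents is fixed.

Finally, suppose that the action is free. Then the stabilizer $L$ of $T$ is finite
and the stabilizer of $[T]$ is virtually cyclic~\cite{KL11}. Their quotient embeds
in $\R_{>0}$, so it is cyclic, generated by the image of some $\phi$. The
$L$-invariant currents of norm one form a nonempty compact convex set. By the
Schauder--Tychonoff theorem, the map $\nu\mapsto\phi\nu/\|\phi\nu\|$ has a fixed
point in this set. Its projective class is fixed by the stabilizer of $[T]$.
\end{proof}

\begin{rem}\label{rem:anti}
Let $\tau:\partial CV(F)\to\PC(F)$ be anti-equivariant, that is,
$\tau(\phi x)=\phi^{-1}\tau(x)$ for all $\phi\in Out(F)$. Computing
$\tau(\phi\psi x)$ in two ways shows that $Out(F)$ acts on the image of $\tau$
through its abelianization, which is finite. Hence for $k\ge3$ there is no such
map, continuous or not.
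\end{rem}

\section{Outlook}

Our argument does not reach hyperbolic groups that are not virtually
torsion-free. In particular, Theorem~\ref{thm:DK} and the chain condition for
McCool groups are quoted for torsion-free groups, and Lemma~\ref{lem:kolchin} uses
free products rather than splittings over finite groups. The deduction of
Theorem~\ref{A} from Theorem~\ref{B} needs no assumption on torsion.

\begin{quest}
Does Theorem~\ref{B} hold for every infinite hyperbolic group?
\end{quest}

The example of mapping class groups shows that some hypothesis on $\Gamma$ is
needed in Theorem~\ref{A}. Our method says nothing about subgroups without
transvections.

\begin{quest}
Does Theorem~\ref{A} hold for every nontrivial normal subgroup $\Gamma$ of
$Out(F)$, where $k\ge3$?
\end{quest}

\end{document}
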